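\documentclass{amsart}
\usepackage{amssymb}
\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newcommand{\F}{\mathcal F}
\newcommand{\A}{\mathcal A}
\newcommand{\cO}{\mathcal O}
\newcommand{\Z}{\mathbb Z}
\newcommand{\D}{\mathbb D}
\newcommand{\FF}{\mathbb F^\Gamma}
\newcommand{\MM}{\mathbb M^\Gamma}
\newcommand{\one}{\mathbf 1}
\newcommand{\Rep}{\mathsf{Rep}}
\newcommand{\LF}{\mathsf{LF}}
\newcommand{\QCoh}{\mathsf{QCoh}}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Rees}{Rees}

\begin{document}

\title{Filtrations without exactness}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Cornut proved that exact tensor filtrations on the fiber functors of a reductive group scheme, indexed by a totally ordered group, are locally split. We prove this without the exactness axiom, without any flatness or splitting assumption on representations of finite rank, and for every partially ordered group of indices. We also determine all flat affine groups over a ring for which exactness is automatic: among groups with enough representations, they are the geometrically reductive ones. For these groups, and outside characteristic $2$, every linear tensor functor to vector bundles is exact.
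\end{abstract}

\maketitle

\section{Introduction}

A cocharacter of an affine group scheme $G$ puts a filtration on each representation of $G$. These filtrations are functorial, compatible with tensor products, and exact. The splitting theorem says that, locally on the base, every collection of filtrations with these three properties arises in this way. It is the link between the vectorial Tits building of a reductive group and linear algebra.

For $\Z$-filtrations and reductive groups over a field, the theorem is due to Saavedra Rivano and Deligne \cite[IV.2]{Sa}. Cornut \cite[Chapter 3]{Co} proved it for reductive groups over any base and for any totally ordered group of indices. For $\Z$-filtrations, Ziegler treated all affine groups over a field \cite{Z1}, and Ziegler \cite{Z2} and Wedhorn \cite{We} treated smooth groups with enough representations over a general base. Several simultaneous filtrations occur in the classification of toric principal bundles \cite{BDP,KM}. In each case, the input is an exact functor or a torsor.

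Exactness costs nothing when all representations are semisimple. Otherwise it is a real condition: the monodromy filtration on the representations of $\mathbb G_a$ in characteristic $0$ has the first two properties and not the third. It is also hard to check, because intersections with lattices and reductions respect tensor products much more visibly than exact sequences. This difficulty appears in \cite[\S4.1]{Co}, and again in \cite[\S6.4]{Co}, where several spaces of norms have to be distinguished. The known general criterion, due to Coulembier and O'Sullivan (see \cite{Ka}), deduces the exactness of a tensor functor from its faithfulness.

We show that for reductive groups, in every characteristic and over every base, Cornut's theorem holds with the exactness axiom deleted (Theorem~\ref{main}). On representations of finite rank, the steps of the filtration may moreover be arbitrary quasi-coherent subsheaves. The order may be partial, and the one inclusion in Cornut's statement becomes an equality. The key step is a criterion that involves a single faithful representation: a filtration on it comes from $G$ if and only if all invariant tensors lie in $\F^0$ (Theorem~\ref{crit}). The statements are in section~2 and the proofs in sections 3 to 5.

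In sections 6 and 7 we find the exact range of this phenomenon. For any flat affine group over a ring, exactness is automatic if and only if the representations of finite rank satisfy Mumford's condition of geometric reductivity (Theorem~\ref{exact}). The same condition governs abstract tensor functors which preserve ranks, and outside characteristic $2$ all tensor functors preserve ranks (Theorem~\ref{ranks}). Section~8 shows that the exception in characteristic $2$ is necessary, and gives applications to apartments and norms.

Several ideas are borrowed. Splitting a filtration by deforming its Rees torsor is the method of \cite{We}. Lemma~\ref{tensors} is a form of an observation of Deligne \cite{De}. Over a field and for $\Z$-filtrations, the conjugacy step in the proof of Theorem~\ref{crit} is close to \cite[Theorem 3.3]{BMRT}. The partition used in section~6 is the Steinberg weight, whose use with tensor functors in characteristic $p$ is standard, see for instance \cite{Cou}. The counterexamples of section~7 use Cornut's filtration attached to a pair of lattices \cite[\S6.4]{Co}, and are in the spirit of the characterization of reductivity by Cartan decompositions in \cite{AHH}.

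\section{Multiplicative systems on fiber functors}

\subsection{}
Let $\Gamma$ be a commutative group with a translation invariant partial order, and put $\Gamma_+=\{\gamma\geq0\}$. Torsion is allowed, and so is the trivial order. We write $\D_X(\Gamma)$ for the diagonalizable group over $X$ with character group $\Gamma$.

A \emph{$\Gamma$-system} on a quasi-coherent sheaf $M$ is any non-increasing family $(\F^\gamma)_{\gamma\in\Gamma}$ of quasi-coherent subsheaves. Systems are pulled back by taking images. A graduation $M=\bigoplus M_\eta$ \emph{splits} the system if $\F^\gamma=\bigoplus_{\eta\geq\gamma}M_\eta$ for all $\gamma$. A \emph{$\Gamma$-filtration} is a system which is split locally for the fpqc topology.

\subsection{}
Let $G$ be a flat affine group scheme over a scheme $S$. For an $S$-scheme $X$, let $\Rep(G)(X)$ be the category of representations of $G_X$ on quasi-coherent sheaves, and $\Rep^\circ(G)(X)$ the subcategory of finite locally free ones. We write $\one$ for the unit object, $\underline M$ for the trivial representation on the sheaf underlying $M$, and $\A$ for the algebra of functions on $G$, with the action by right translation. For $W$ finite locally free, put $W^{a,b}=W^{\otimes a}\otimes(W^\vee)^{\otimes b}$.

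As in \cite{Co}, an $S$-scheme $T$ gives four fiber functors. The first two are
\[
\omega_T:\Rep(G)(S)\to\QCoh(T),\qquad \omega_T^\circ:\Rep^\circ(G)(S)\to\LF(T),
\]
where $\LF$ denotes finite locally free sheaves. The other two, $V_T$ and $V_T^\circ$, are the forgetful functors on $\Rep(G)(X)$ and $\Rep^\circ(G)(X)$, for all $T$-schemes $X$ at once.

\begin{defn}
A \emph{multiplicative system} on one of these functors gives, for each representation $M$, a $\Gamma$-system $\F(M)$ on its fiber. The systems are preserved by all morphisms of representations, and:
\begin{itemize}
\item[(F0)] for $V$ and $V^\circ$, they are compatible with pull-back;
\item[(F1)] $\F^\gamma(M\otimes N)=\sum_{a+b=\gamma}\operatorname{im}\bigl(\F^a(M)\otimes\F^b(N)\bigr)$;
\item[(F2)] if $M$ is trivial, then $\F^\gamma(M)$ is everything for $\gamma\leq0$ and is zero otherwise.
\end{itemize}
For $V$ and $\omega$, but not for $V^\circ$ and $\omega^\circ$, we also ask that each $\F(M)$ be a $\Gamma$-filtration.
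\end{defn}

By descent of subsheaves, multiplicative systems form fpqc sheaves $\MM(\star)$ on $S$, for $\star\in\{V,V^\circ,\omega,\omega^\circ\}$. Cornut's sheaf $\FF(\star)$ is the subsheaf defined by two more conditions: every $\F(M)$ is a $\Gamma$-filtration, and
\begin{itemize}
\item[(F3)] every functor $\F^\gamma$ is exact (right exact, for $\omega$).
\end{itemize}
A morphism $\chi:\D_T(\Gamma)\to G_T$ grades all representations, and so defines an exact multiplicative system $\F_\chi$. Let $\FF(G)\subset\MM(V)$ be the subsheaf of the systems which are locally of this form. For $G$ reductive and $\Gamma$ totally ordered, the main theorem of \cite[Chapter 3]{Co} says that
\[
\FF(G)=\FF(V)=\FF(V^\circ)\subset\FF(\omega),
\]
and that all of these equal $\FF(\omega^\circ)$ if $G$ is isotrivial and $S$ quasi-compact. Here isotrivial means split by a covering family of finite \'etale morphisms.

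\begin{thm}\label{main}
Let $\Gamma$ be a partially ordered commutative group and $G$ a reductive group over a scheme $S$. Then
\[
\FF(G)=\MM(V)=\MM(V^\circ)=\MM(\omega).
\]
If $G$ is isotrivial and $S$ quasi-compact, then also $\FF(G)=\MM(\omega^\circ)$. Every section of $\FF(G)$ over an affine scheme $T$ is $\F_\chi$ for some $\chi:\D_T(\Gamma)\to G_T$. The assertions about $V$ and $\omega$ hold for all smooth affine groups.
\end{thm}

\subsection{}\label{georeddef}
Let now $S=\Spec R$. The group $G$ is \emph{geometrically reductive} if, for every surjection $B\to B'$ of commutative $R$-algebras with $G$-action, every element of $B'^G$ has a power in the image of $B^G$; see \cite[\S9]{Al} and \cite{FK}. We use two facts.
\begin{itemize}
\item A smooth affine group $G$ is geometrically reductive if and only if $G^\circ$ is reductive and $G/G^\circ$ is finite \cite[Theorems 9.7.5 and 9.7.6]{Al}.
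\item If $G$ is a smooth, closed, geometrically reductive subgroup of $GL(W)$, then $GL(W)/G$ is an affine scheme \cite[Theorem 9.4.1]{Al}.
\end{itemize}
A split filtration on a finite projective module $W$ induces one on every $W^{a,b}$. It does not depend on the splitting, because $\F^\gamma(W^\vee)$ is the annihilator of $\sum_{\eta\not\leq-\gamma}\F^\eta(W)$.

\begin{thm}\label{crit}
Let $W$ be a finite projective $R$-module and $G\subset GL(W)$ a smooth, closed, geometrically reductive subgroup. Let $A$ be an $R$-algebra and $\F$ a split $\Gamma$-filtration on $W_A$. Then $\F$ is split by a morphism $\D_A(\Gamma)\to G_A$ if and only if $(W^{a,b})^G$ maps into $\F^0(W_A^{a,b})$ for all $a,b\geq0$.
\end{thm}

\subsection{}
By a \emph{tensor functor} we mean an $R$-linear symmetric monoidal functor
\[
\Phi:\Rep^\circ(G)(R)\to\LF(T),
\]
where $T$ is an $R$-scheme. Neither exactness nor faithfulness is assumed. We say that $\Phi$ \emph{preserves ranks} if $\Phi(M)$ and $M_T$ have the same rank for every $M$.

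\begin{thm}\label{ranks}
Let $G$ be any flat affine group over $R$. If each connected component of $T$ has a point of characteristic different from $2$, then every tensor functor to $\LF(T)$ preserves ranks.
\end{thm}

\begin{thm}\label{exact}
For any flat affine group $G$ over $R$, the following are equivalent.
\begin{enumerate}
\item For every surjection $\varepsilon:M\to\one$ in $\Rep^\circ(G)(R)$, there is a $d\geq1$ such that the induced map $\varepsilon_d:\Sym^dM\to\one$ has an equivariant section.
\item Every tensor functor which preserves ranks is exact.
\item For all $\Gamma$ and $T$, every multiplicative system on $\omega_T^\circ$ is exact.
\item The same holds when $\Gamma$ is totally ordered and $T$ is the spectrum of a field.
\end{enumerate}
These conditions hold if $G$ is geometrically reductive. The converse is true if $G$ has the resolution property.
\end{thm}

The resolution property means that every representation is a quotient of a direct sum of objects of $\Rep^\circ(G)(R)$. It always holds over a field or a Dedekind domain \cite{Se}.

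\section{Rees modules}

\subsection{}
Duality forces each term of a multiplicative system to be split.

\begin{lem}\label{retract}
Let $T=\Spec A$ and $\F\in\MM(\omega^\circ)(T)$. Then every $\F(M)$ is split, and a splitting of $\F(M)$ induces a splitting of every $\F(M^{a,b})$.
\end{lem}

\begin{proof}
The coevaluation $\one\to M\otimes M^\vee$ is a morphism. By (F1) and (F2), the identity of $M_A$ is therefore a finite sum $\sum m_i\otimes f_i$ with $m_i\in\F^{a_i}(M)$ and $f_i\in\F^{-a_i}(M^\vee)$. Let $N=\bigoplus Ae_i$, with $e_i$ in degree $a_i$, and define
\[
p:N\to M_A,\quad e_i\mapsto m_i,\qquad j:M_A\to N,\quad m\mapsto\textstyle\sum f_i(m)e_i.
\]
Then $pj=1$ and $p$ preserves the systems. So does $j$: for $m\in\F^\gamma(M)$, the element $f_i(m)$ lies in $\F^{\gamma-a_i}(\one)$, which is zero unless $a_i\geq\gamma$.

The filtered endomorphisms of $N$ are those whose homogeneous components have degrees in $\Gamma_+$. Those with no component of degree $0$ form a nilpotent ideal, since $N$ has finitely many degrees. Hence the component $\pi_0$ of degree $0$ of the idempotent $\pi=jp$ is idempotent, and $u=\pi_0\pi+(1-\pi_0)(1-\pi)$ is a filtered automorphism with $u\pi=\pi_0u$. The maps $uj$ and $pu^{-1}$ identify $\F(M)$ with the filtration of the graded module $\pi_0N$.

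Let now $M_A=\bigoplus M_\eta$ be any splitting, and put $P=\bigoplus_{-\eta\geq\gamma}M_\eta^\vee$. Since evaluation is a morphism, $\F^\gamma(M^\vee)$ kills $M_\eta$ unless $\gamma+\eta\leq0$. Thus $\F^\gamma(M^\vee)\subset P$. Conversely, if $f\in P$, then $f(m_i)=0$ unless $-a_i\geq\gamma$, so $f=\sum f(m_i)f_i$ lies in $\F^\gamma(M^\vee)$. This treats $M^\vee$, and (F1) treats tensor products.
\end{proof}

\begin{lem}\label{unique}
Let $\chi,\chi':\D_T(\Gamma)\to G_T$. Suppose that $\F_\chi$ and $\F_{\chi'}$ agree on $\A_T$, or on some $W$ such that $G_T\to GL(W)$ is a closed immersion. Then they agree on $V_T$.
\end{lem}

\begin{proof}
The algebra $\A_T$ is generated by the coefficients of $W$ and $W^\vee$. It is thus locally a quotient of a direct sum of $W^{a,b}$'s, and the second case reduces to the first. For $M\in\Rep(G)(X)$, the coaction $M\to\underline M\otimes\A_X$ is an injective morphism of representations, so $\F_\chi(M)$ is induced by $\underline M\otimes\F_\chi(\A_X)$. The same holds for $\chi'$.
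\end{proof}

\subsection{}\label{rees}
Fix a ring $A$. Let $\Lambda=A[\Gamma_+]\subset A[\Gamma]$, with basis $(t^\gamma)$ and $\deg t^\gamma=\gamma$. The group $D=\D_A(\Gamma)$ acts on $Z=\Spec\Lambda$. We denote by $1\in Z(A)$ the point where all $t^\gamma$ equal $1$, and by $0\in Z(A)$ the fixed point where $t^\gamma=0$ for all $\gamma>0$. A $\Gamma$-filtration on an $A$-module $M$ gives a graded $\Lambda$-module
\[
\Rees(M)=\textstyle\bigoplus_\gamma\F^\gamma t^{-\gamma}\subset M[\Gamma].
\]
For a split filtration it equals $\bigoplus_\eta M_\eta t^{-\eta}\otimes_A\Lambda$. By descent, the natural maps
\begin{gather*}
\Rees(M)\otimes_\Lambda\Rees(N)\to\Rees(M\otimes N),\\
\Rees(M)\otimes_\Lambda A[\Gamma]\to M[\Gamma],\qquad 1^*\Rees(M)\to M
\end{gather*}
are therefore always isomorphisms, and $\Rees(M)$ is faithfully flat over $\Lambda$ if $M$ is faithfully flat over $A$.

\begin{lem}\label{lift}
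Let $Y\to Z$ be a smooth affine $D$-equivariant morphism. Every $D$-fixed $A$-point of $Y$ above $0$ extends to a $D$-equivariant section.
\end{lem}

\begin{proof}
Choose a finite presentation of $\cO(Y)$ by homogeneous generators and relations. It is defined over $A[N]$ for a finitely generated submonoid $N\subset\Gamma_+$. For $N$ large, the resulting graded $A[N]$-algebra $B$ is smooth \cite[17.7.8]{EGA}. Let $I\subset A[N]$ be the ideal spanned by the $t^\gamma$ with $\gamma\neq0$. We must lift a graded $A[N]$-algebra morphism $B\to A[N]/I$ to $A[N]$.

By smoothness, a graded morphism to $A[N]/I^m$ lifts to a morphism $\psi$ to $A[N]/I^{m+1}$. For $b$ homogeneous, let $\psi_0(b)$ be the component of $\psi(b)$ in the degree of $b$. The other components lie in the ideal $I^m/I^{m+1}$, whose square is zero. Hence $\psi_0$ is multiplicative, and it is a graded lift.

It remains to see that each graded piece of $I^m$ vanishes for large $m$, since the successive lifts then stabilize in each degree. Now an element of $N$ has only finitely many expressions as a sum of the non-zero generators. Otherwise, by Dickson's lemma, one expression would be contained in another, and a non-empty sum of positive elements would vanish.
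\end{proof}

\section{The regular representation}\label{regular}

Let $G$ be smooth and affine over any $S$, let $T=\Spec A$, and let $\F\in\MM(\omega)(T)$. We show that $\F=\F_\chi$ for some $\chi:D\to G_A$.

\subsection{}
Put $B=\Rees(\A_A)$. It is a graded, faithfully flat $\Lambda$-algebra. The comultiplication is a morphism of representations $\A\to\underline\A\otimes\A$. By (F1) and (F2), it gives a left action of $G$ on $P=\Spec B$ which commutes with $D$. The map $(g,h)\mapsto(gh,h)$ gives an isomorphism of representations $\A\otimes\A\simeq\underline\A\otimes\A$, and hence an isomorphism $G\times P\simeq P\times_ZP$. So $P$ is a $D$-equivariant $G$-torsor over $Z$, and its fiber at $1$ is $G_A$.

Let $\Spec\overline B$ be its fiber at $0$. The scheme of isomorphisms of torsors from $\Spec\overline B\times Z$ to $P$ is smooth and affine over $Z$, and the identity is a fixed point above $0$. Lemma~\ref{lift} yields a $G$-equivariant isomorphism of graded $\Lambda$-algebras $B\simeq\overline B\otimes_A\Lambda$. At $1$ it becomes $\A_A\simeq\overline B$. Let $\A_\eta\subset\A_A$ correspond to $\overline B_{-\eta}$. Since $\F^\gamma(\A)$ is the image of $B_{-\gamma}$, we get
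\[
\F^\gamma(\A)=\textstyle\bigoplus_{\eta\geq\gamma}\A_\eta.
\]
This graduation of the algebra $\A_A$ is an action of $D$ on the scheme $G_A$ which commutes with left translations. It is thus given by right translation through a morphism $\chi:D\to G_A$, and $\F(\A)=\F_\chi(\A)$.

\subsection{}
Let $M$ be any representation. Since $M\otimes\A\simeq\underline M\otimes\A$, the systems $\F$ and $\F_\chi$ agree on $M\otimes\A$. The Rees modules of $\F(M)$ and $\F_\chi(M)$ are therefore two submodules of $M_A[\Gamma]$ which become equal after applying $-\otimes_\Lambda B$. By faithful flatness, $\F(M)=\F_\chi(M)$.

If $\F$ is a multiplicative system on $V_T$, then $\F(\A_X)=\F_\chi(\A_X)$ for every affine $T$-scheme $X$ by (F0), and the last argument applies over $X$. With Lemma~\ref{unique}, this proves $\FF(G)=\MM(V)=\MM(\omega)$, as well as the existence of splittings over affine schemes.

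\section{Splitting filtrations}

\subsection{}
Let $G\subset H=GL(W)$ be as in Theorem~\ref{crit}. The quotient $X=H/G$ is affine, and $\cO(X)=\cO(H)^G$. Let $x_0$ be its base point.

\begin{lem}\label{tensors}
Let $M\in\Rep^\circ(G)(R)$. Every morphism of schemes $\sigma:H\to M$ with $\sigma(hg)=g^{-1}\sigma(h)$ for $g\in G$ is a finite sum of maps $h\mapsto\varphi(h^{-1}e)$, with $\varphi\in\Hom_G(W^{a,b},M)$ and $e\in W^{a,b}$.
\end{lem}

\begin{proof}
Invariants commute with localization, so we may assume that $W=R^n$. Work first with $GL_n$ over $\Z$. Let $\mathcal Q$ be the class of finite free representations which are quotients of finite sums of $(\Z^n)^{a,b}$'s. It is stable under sums, tensor products and torsion free quotients. It contains all representations of rank one, as these are the powers of $\det$. It is thus stable under duality, because $L^\vee\simeq\bigwedge^{r-1}L\otimes(\det L)^{-1}$ for $L$ of rank $r\geq1$. Consequently, every $L\in\mathcal Q$ embeds equivariantly, as a direct factor over $\Z$, in a finite sum $E$ of $(\Z^n)^{a,b}$'s.

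Let $L_j\subset\cO(GL_n)$ consist of the functions $\det^{-j}f$, where $f$ is a polynomial of degree at most $(n+1)j$ in the matrix entries. Then $L_j\in\mathcal Q$, and $\cO(H)$ is the increasing union of the $L_j\otimes R$. So $\sigma\in(L_j\otimes M)^G$ for some $j$. Embed $L_j$ in $E$ as above, and extend evaluation at $1\in GL_n$ to a linear form $e\in E^\vee$. The image of $\sigma$ in $(E\otimes M)^G$ is a $G$-morphism $\varphi:E_R^\vee\to M$, and $\sigma(h)=\varphi(h^{-1}e)$.
\end{proof}

\subsection{Proof of Theorem~\ref{crit}}
The condition is clearly necessary. Suppose that it holds, and let $\lambda:D\to H_A$ split $\F$. By Lemma~\ref{tensors} with $M=\one$, the ring $\cO(X)$ is spanned by functions $h\mapsto e(hs)$, where $s$ is an invariant tensor and $e$ a linear form. By hypothesis, $\lambda(t)s=\sum_{\gamma\geq0}t^\gamma s_\gamma$. The orbit map $t\mapsto\lambda(t)x_0$ therefore extends to a $D$-equivariant morphism $\phi:Z\to X_A$. We have $\phi(1)=x_0$, and $y=\phi(0)$ is fixed by $\lambda$. Put
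\[
Y=\{(h,z)\in H_A\times Z:\ h\,\phi(z)=y\}.
\]
The projection $Y\to Z$ is a pull-back of the map $H\times X\to X\times X$, $(h,x)\mapsto(hx,x)$, which is smooth and affine because $G$ is. Let $D$ act on $Y$ by $t(h,z)=(\lambda(t)h\lambda(t)^{-1},tz)$. The point $(1,0)$ is fixed, so Lemma~\ref{lift} gives an equivariant section $z\mapsto(u(z),z)$.

Let $u=u(1)\in H(A)$. Both maps $t\mapsto\lambda(t)u^{\pm1}\lambda(t)^{-1}$ extend to $Z$. So the homogeneous components of $u^{\pm1}$ have degrees in $\Gamma_+$, and $u\F=\F$. It follows that $\chi=u^{-1}\lambda u$ also splits $\F$. Since $ux_0=y$, the morphism $\chi$ fixes $x_0$, and thus factors through $G_A$. \qed

\subsection{}\label{sandwich}
We will twice use the following remark. Let $\F$ be a multiplicative system on $\omega_T^\circ$ which agrees with $\F_\chi$ on $E$ and $E'$. Suppose that there are surjections $E\to M$ and $E'^\vee\to M^\vee$. Then $\F(M)=\F_\chi(M)$. Indeed $M_T$ embeds in $E'_T$, and by functoriality
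\[
\F_\chi^\gamma(M)=\operatorname{im}\F^\gamma(E)\subset\F^\gamma(M)\subset M_T\cap\F^\gamma(E')=\F_\chi^\gamma(M).
\]

\begin{prop}\label{affine}
Let $G\subset GL(W)$ be as in Theorem~\ref{crit}, and let $T$ be affine. Every multiplicative system on $\omega_T^\circ$ is of the form $\F_\chi$, and $\FF(G)=\MM(\omega^\circ)$.
\end{prop}

\begin{proof}
By Lemma~\ref{retract}, $\F(W)$ is split and induces $\F(W^{a,b})$. An invariant tensor is a morphism $\one\to W^{a,b}$, so it lies in $\F^0$. Theorem~\ref{crit} gives a $\chi$ such that $\F=\F_\chi$ on $W$, hence on all finite sums of $W^{a,b}$'s.

Let $M\in\Rep^\circ(G)(R)$. Since $X$ is affine, the global sections of the vector bundle $H\times^GM$ surject onto its fiber $M$ at $x_0$. By Lemma~\ref{tensors}, $M$ is then a quotient of a finite sum of $W^{a,b}$'s. So is $M^\vee$, and the remark gives $\F(M)=\F_\chi(M)$. The last assertion follows from Lemma~\ref{unique}.
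\end{proof}

\subsection{}
Let now $G$ be reductive over any $S$, and let $\F\in\MM(V^\circ)(T)$. Working locally, we may assume that $T$ is affine and that $G_T$ is a closed subgroup of some $GL(W)$. Proposition~\ref{affine} over the base $T$ gives a $\chi$ with $\F(W)=\F_\chi(W)$. Over any affine $T$-scheme $X$, it gives a $\chi'$ with $\F=\F_{\chi'}$ on $\Rep^\circ(G)(X)$. By (F0) and Lemma~\ref{unique}, $\F_{\chi'}=\F_\chi$ over $X$. The same lemma shows that $\FF(G)\to\MM(V^\circ)$ is injective. Thus $\FF(G)=\MM(V^\circ)$.

\subsection{}\label{splitcase}
We turn to $\omega^\circ$, with $S$ quasi-compact and $T$ affine. Suppose first that $G=G_0\times S$ for a split reductive group $G_0$ over $\Z$, and choose an embedding $G_0\subset GL(W_0)$. Let $\F\in\MM(\omega^\circ)(T)$. By Proposition~\ref{affine} for $G_0$, there is a $\chi$ such that $\F=\F_\chi$ on all representations which come from $\Z$.

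The ring $\cO(G_0)$ is a free $\Z$-module, as it embeds in the ring of the big cell. Since comodules are locally finite \cite[1.5]{Se}, it is the filtered union of its saturated subrepresentations $L$ of finite rank. Let $M\in\Rep^\circ(G)(S)$. By quasi-compactness, the coaction of $M$ factors through some $\underline M\otimes L$. The counit gives a linear retraction, so the dual map $(\underline M\otimes L)^\vee\to M^\vee$ is surjective. Applying this to $M^\vee$, we also obtain a surjection $\underline M\otimes L'^\vee\to M$. By (F1) and (F2), $\F=\F_\chi$ on $\underline M\otimes L$ and $\underline M\otimes L'^\vee$. So $\F(M)=\F_\chi(M)$ by \ref{sandwich}.

\subsection{}
If $G$ is isotrivial, then $S$ is covered by finite \'etale morphisms $f:S'\to S$ such that $G_{S'}$ is as in \ref{splitcase}. Put $T'=T\times_SS'$ and let $M'\in\Rep^\circ(G)(S')$. The representation $f_*M'$ is a module over the trivial representation $f_*\cO_{S'}$. By (F1) and (F2), $\F^\gamma(f_*M')$ is therefore the direct image of a subsheaf $\F'^\gamma(M')$ of $M'_{T'}$. This is the scalar extension of \cite[\S3.4]{Co}.

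The systems $\F'(M')$ are functorial and satisfy (F2). They satisfy (F1) because the map
\[
f_*M'\otimes f_*N'\to f_*(M'\otimes N')
\]
has an equivariant section, the diagonal being open and closed in $S'\times_SS'$. Moreover $\F'(f^*M)=\F(M)_{T'}$, since $f_*f^*M=f_*\cO_{S'}\otimes M$. By \ref{splitcase}, $\F$ thus becomes of the form $\F_\chi$ over $T'$.

Finally, $W_{0,S'}$ is a direct factor of $f^*f_*W_{0,S'}$. So $\FF(G)\to\MM(\omega^\circ)$ is injective by Lemma~\ref{unique}. This completes the proof of Theorem~\ref{main}. \qed

\section{Ranks}

\subsection{}\label{reduction}
In this section and the next, $G$ is any flat affine group over $R$, and $\mathsf C=\Rep^\circ(G)(R)$. Ranks are locally constant, and the exactness of a short complex of vector bundles can be checked on fibers. To prove that a tensor functor $\Phi$ preserves ranks or is exact, we may thus assume that $T=\Spec k$ for a field $k$.

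We may also assume that finitely many given objects have constant rank. Indeed, this holds over $eR$ for an idempotent $e$ which maps to $1$ in $k$, and $\Phi$ factors through $\Rep^\circ(G)(eR)$. An object $M$ of rank $n$ gives a linear symmetric monoidal functor $\Rep^\circ(GL_n)(\Z)\to\mathsf C$ which sends $\Z^n$ to $M$, by twisting with the frames of $M$.

\subsection{Proof of Theorem~\ref{ranks}}
Since $\Phi$ preserves traces, $\dim\Phi(M)$ and the rank of $M$ have the same image in $k$. This settles characteristic $0$. Let $k$ have odd characteristic $p$.

\begin{lem}\label{nonzero}
If $N\in\mathsf C$ has rank $r\geq1$, then $\Phi(N)\neq0$.
\end{lem}

\begin{proof}
Let $E=N\otimes N^\vee$ be the algebra of endomorphisms of $N$, and let $Q\in\mathsf C$ be its quotient by the scalars. The equivariant endomorphism
\[
x\otimes y\mapsto x\otimes y+y\otimes x-xy\otimes1-1\otimes xy
\]
of $E\otimes E$ vanishes when $x=1$ or $y=1$. It thus induces a morphism $Q\otimes Q\to E\otimes E$. Its composite with the projection to $Q\otimes Q$ is $1+\tau$, where $\tau$ is the symmetry.

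Suppose that $\Phi(N)=0$. Then $\Phi(E)=0$, so $1+\tau$ vanishes on $\Phi(Q)\otimes\Phi(Q)$. Hence $2v\otimes v=0$ for every $v\in\Phi(Q)$, and $\Phi(Q)=0$. The ranks $r$ and $r^2-1$ of $N$ and $Q$ then both vanish in $k$, which is absurd.
\end{proof}

Let $M$ have rank $n\geq1$. The antisymmetrizer vanishes on $M^{\otimes(n+1)}$, hence on $\Phi(M)^{\otimes(n+1)}$. So $\dim\Phi(M)\leq n$.

For the other inequality, let $\mu$ be the partition with the $n$ parts $\mu_i=(p-1)(n+1-i)$, and let $d$ be its size. Put $l_i=\mu_i+n-i=p(n+1-i)-1$. The hook lengths in row $i$ are the integers $1,\dots,l_i$ other than the differences $l_i-l_j$ for $j>i$. These differences are exactly the multiples of $p$ up to $l_i$. The product $h$ of all hook lengths is therefore prime to $p$.

The Young symmetrizer $c\in\Z[\mathfrak S_d]$ of $\mu$ satisfies $c^2=hc$, and it acts by zero on $(\Z^m)^{\otimes d}$ if and only if $m<n$ \cite[4.12, 4.26 and 6.3]{FH}. Twisting the non-zero lattice $c\cdot(\Z^n)^{\otimes d}$ gives an object $N\in\mathsf C$ of positive rank and morphisms
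\[
q:M^{\otimes d}\to N,\qquad j:N\to M^{\otimes d},\qquad jq=c,\quad qj=h.
\]
If $\dim\Phi(M)<n$, then $\Phi(c)=0$, so $h^2=qcj$ acts by zero on $\Phi(N)$. This contradicts Lemma~\ref{nonzero}. \qed

\section{Exactness}

We now prove Theorem~\ref{exact}. The implication $(3)\Rightarrow(4)$ is trivial.

\subsection{}
If $G$ is geometrically reductive, we obtain $(1)$ from the surjection $\Sym M\to\Sym\one=R[x]$, by lifting a power of $x$ to an invariant and taking a homogeneous component.

Conversely, assume $(1)$ and the resolution property. Let $B\to B'$ be a surjection of algebras with $G$-action, and view $b\in B'^G$ as a morphism $\one\to B'$. The representation $B\times_{B'}\one$ surjects onto $\one$. Choose $M\in\mathsf C$ mapping to it such that $M\to\one$ is still surjective. The invariant in $\Sym^dM$ given by $(1)$ then maps to an element of $B^G$ above $b^d$.

\subsection{$(1)\Rightarrow(2)$}
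Let $\Phi$ preserve ranks, with the reductions of \ref{reduction}. For $N$ of rank $r\geq1$, the antisymmetrizer factors as
\[
N^{\otimes r}\xrightarrow{\ \delta_N\ }\det N\xrightarrow{\ \iota_N\ }N^{\otimes r}.
\]
It is non-zero on $\Phi(N)^{\otimes r}$, and $\Phi(\det N)$ is a line, so $\Phi(\iota_N)$ is injective. A linear map $g$ to $\Phi(N)$ is surjective exactly when $g^{\otimes r}$ is not killed by the antisymmetrizer. Hence, for every morphism $f:M\to N$,
\begin{equation}\label{det}
\Phi(f)\text{ is surjective}\iff\Phi(\delta_N\circ f^{\otimes r})\neq0.
\end{equation}

\begin{lem}\label{sym}
If $q:M^{\otimes d}\to\Sym^dM$ is the projection, then $\Phi(q)$ is surjective.
\end{lem}

\begin{proof}
Let $n\geq1$ and $r$ be the ranks of $M$ and $\Sym^dM$. For the standard representation $M=\Z^n$ of $GL_n$, we have $\det\Sym^dM\simeq(\det M)^{\otimes m}$ with $nm=dr$. Consider
\[
\theta:\ M^{\otimes dr}\xrightarrow{\ \delta\circ q^{\otimes r}\ }\det\Sym^dM\simeq(\det M)^{\otimes m}\xrightarrow{\ \iota_M^{\otimes m}\ }M^{\otimes dr}.
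\]
This is a surjection followed by a split injection of $\Z$-modules, so it remains non-zero over $k$. By the first fundamental theorem over $\Z$ \cite[Theorem 4.1]{DP}, every endomorphism of $(\Z^n)^{\otimes dr}$ which commutes with the group scheme $GL_n$ comes from $\Z[\mathfrak S_{dr}]$. Choose such an element for $\theta$.

By twisting, the same element gives $\theta$ for our $M\in\mathsf C$. So $\Phi(\theta)$ is its action on $\Phi(M)^{\otimes dr}\simeq(k^n)^{\otimes dr}$, which is non-zero. Thus $\Phi(\delta\circ q^{\otimes r})\neq0$, and \eqref{det} applies.
\end{proof}

Let $\varepsilon:M\to\one$ be surjective. By $(1)$, $\Phi(\varepsilon_d)\neq0$ for some $d$. By Lemma~\ref{sym}, $\Phi(\varepsilon)^{\otimes d}=\Phi(\varepsilon_d)\Phi(q)$ is non-zero, so $\Phi(\varepsilon)\neq0$.

If $f:M\to N$ is any surjection with $N$ of rank $r\geq1$, then tensoring $\delta_N\circ f^{\otimes r}$ with $(\det N)^{-1}$ gives a surjection onto $\one$. So $\Phi(f)$ is surjective by \eqref{det}. By duality, $\Phi$ also sends the first map of a short exact sequence to an injection. Exactness in the middle follows by counting dimensions.

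\subsection{$(2)\Rightarrow(3)$}
We may take $T=\Spec A$. By Lemma~\ref{retract} and \ref{rees}, the Rees module of $\F(M)$ defines a tensor functor $\mathsf C\to\LF(Z)$ which preserves ranks. It is exact by $(2)$, and so are its graded pieces $\F^\gamma$.

\subsection{}\label{lattices}
For the last implication we use pairs of lattices. Let $\cO$ be a valuation ring over $R$, with fraction field $K$, maximal ideal $\mathfrak m$, residue field $k$ and surjective valuation $v:K^\times\to\Gamma$. Suppose given finite free $\cO$-lattices $L(M)\subset M_K$, for $M\in\mathsf C$, which are preserved by all morphisms. Suppose that $L(M\otimes N)=L(M)\otimes L(N)$, and that $L(M)=M_\cO$ when $M$ is trivial. For $a\in K^\times$, put
\[
\F^{v(a)}(M)=\text{image of }M_\cO\cap aL(M)\text{ in }M_k.
\]
By elementary divisors, $M_\cO$ has a basis $(e_i)$ such that $L(M)$ has a basis $(a_ie_i)$. Then $\F(M)$ is split by the images of the $e_i$, placed in degrees $-v(a_i)$. Such bases are stable under tensor products, so $\F$ is a multiplicative system on $\omega_k^\circ$.

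\subsection{$(4)\Rightarrow(1)$}
Let $\varepsilon:E\to\one$ be a surjection for which $(1)$ fails. Choose a set $\mathcal I$ of objects of $\mathsf C$ which contains $E$ and $\one$, meets all isomorphism classes, and is stable under tensor products. Put
\[
H=\textstyle\prod_{M\in\mathcal I}GL(M),
\]
and let $h=(h_M)$ be its universal point. There is a natural morphism $G\to H$. Let $C\subset\cO(H)$ be the ring of functions invariant under left translation by $G$. The following maps are invariant, and so have their coefficients in $C$:
\begin{equation}\label{coeffs}
h_N^{-1}fh_M\ \ (f:M\to N),\qquad
\bigl(h_{M\otimes N}^{-1}(h_M\otimes h_N)\bigr)^{\pm1},\qquad
h_M^{\pm1}\ \ (M\text{ trivial}).
\end{equation}
The same holds for $\varepsilon h_E$. Let $I\subset C$ be the image of $\varepsilon h_E:E\otimes C\to C$.

We claim that $I\neq C$. Otherwise $E\otimes C'\to C'$ is already surjective, where $C'$ is the ring of invariants for some finite subproduct $H'$ with $GL(E)$ as a factor. The group $H'$ is reductive. It acts on $E$, and on $C'$ by right translation, and
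\[
\Sym(E)\otimes C'\to C'[x],\qquad e\mapsto\varepsilon(h_Ee)\,x
\]
is a surjection of graded algebras with $H'$-action. By \ref{georeddef}, some $x^d$ with $d\geq1$ lifts to an $H'$-invariant element $\sigma\in\Sym^d(E)\otimes C'$. As a function on $H'$, it has the form $\sigma(h)=h_E^{-1}s$, with $s=\sigma(1)\in\Sym^dE$. Its invariance under left translation by $G$ says that $s$ is $G$-invariant, and evaluation at $1$ gives $\varepsilon_d(s)=1$. This contradicts the choice of $\varepsilon$.

Choose a prime $\mathfrak p\supset I$ of $C$ and a minimal prime $\mathfrak q_0\subset\mathfrak p$. Since $C\to\cO(H)$ is injective, $\mathfrak q_0$ lies below a prime $\mathfrak q$ of $\cO(H)$. Let $K$ be the fraction field of $\cO(H)/\mathfrak q$, and let $\cO$ be a valuation ring of $K$ dominating $(C/\mathfrak q_0)_{\mathfrak p}$. Put $L(M)=h_M(M_\cO)\subset M_K$ for $M\in\mathcal I$.

The maps \eqref{coeffs} have coefficients in $\cO$. So $L$ extends to all of $\mathsf C$ through isomorphisms, and satisfies the conditions of \ref{lattices}. But $\varepsilon(L(E))=I\cO\subset\mathfrak m$. For the associated multiplicative system, the map $\F^0(E)\to\F^0(\one)=k$ is therefore zero, and $(4)$ fails. \qed

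\section{Consequences}

\subsection{}
The conclusion of Theorem~\ref{main} for $\omega^\circ$ characterizes reductivity, up to a finite group of components.

\begin{cor}
Let $G\subset GL(W)$ be a smooth closed subgroup over $R$ with the resolution property. Then $\FF(G)=\MM(\omega^\circ)$ for every $\Gamma$ if and only if $G^\circ$ is reductive and $G/G^\circ$ is finite.
\end{cor}

\begin{proof}
Combine Proposition~\ref{affine}, Theorem~\ref{exact} and \ref{georeddef}.
\end{proof}

\subsection{}
By Theorems~\ref{ranks} and \ref{exact}, if $G$ is reductive over $R$ and $T$ is flat over $\Z$ or lies over $\Z[1/2]$, then every tensor functor to $\LF(T)$ is exact. Over an algebraically closed field we obtain a complete answer.

\begin{cor}
Let $G$ be an affine group scheme of finite type over an algebraically closed field $k$. All tensor functors on $\Rep^\circ(G)(k)$ are exact if and only if
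\begin{itemize}
\item $G$ is geometrically reductive, when $\operatorname{char}k\neq2$;
\item $G$ is linearly reductive, when $\operatorname{char}k=2$.
\end{itemize}
\end{cor}

\begin{proof}
Only the necessity in characteristic $2$ remains. Suppose that $G$ is not linearly reductive. By Nagata's theorem \cite[IV, \S3, 3.6 and 3.7]{DG}, either $G$ contains $\alpha_2$, or $\pi_0(G)$ has even order. In the second case, the unipotent part of a lift of an involution is non-trivial, so $G$ contains $\Z/2$.

Representations of either subgroup are modules over $k[\partial]/(\partial^2)$. Consider the usual semisimplification $\Phi(M)=\ker\partial/\operatorname{im}\partial$. It is a tensor functor, because every module is a sum of trivial and free ones, and the tensor product of a free module with any module is free. If $W$ is faithful of dimension $n$, then $\dim\Phi(W)<n$. If $\Phi$ were exact, then $\Phi(\delta_W)$ would be surjective and $\Phi(\iota_W)$ injective. The antisymmetrizer of $\Phi(W)^{\otimes n}$ would then be non-zero, a contradiction.
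\end{proof}

\subsection{}
Partial orders allow us to split many filtrations at once. For $G$ reductive over a field $k$, let $\mathbf F(G)=\mathbb F^{\mathbb R}(G)(k)$ be its vectorial Tits building \cite[Chapter 4]{Co}.

\begin{cor}
Let $G\subset GL(W)$ be a reductive group over a field. A subset of $\mathbf F(G)$ lies in an apartment if and only if its image in $\mathbf F(GL(W))$ does.
\end{cor}

\begin{proof}
Necessity is clear. Let $(\F_i)_{i\in I}$ be a family in $\mathbf F(G)$ such that one basis of $W$ splits every $\F_i(W)$. This basis defines a split filtration $\F$ on $W$, indexed by $\Gamma=\mathbb R^I$ with the product order. On each $W^{a,b}$ we have $\F^0=\bigcap_i\F_i^0$, which contains the invariants. By Theorem~\ref{crit}, $\F$ is split by some $\chi:\D_k(\Gamma)\to G$. As $\Gamma$ is torsion free, $\chi$ factors through a split torus \cite[\S2.1]{Co}.

Now $\F_i^c(W)$ is the sum of the $\F^\gamma(W)$ with $\gamma_i=c$. So the $i$-th component of $\chi$ splits $\F_i(W)$, and hence $\F_i$ by Lemma~\ref{unique}. All the $\F_i$ thus lie in the apartment of any maximal split torus containing the image of $\chi$.
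\end{proof}

\subsection{}
Let $K$ be a field with a non-trivial non-archimedean absolute value, and let $G$ be reductive over $\cO_K$. In \cite[\S6.4]{Co}, $\mathbf B'(\omega_G^\circ,K)$ is the set of all families $\alpha$ of splittable norms on the spaces $M_K$ which are functorial and compatible with tensor products. Reduction modulo the maximal ideal turns $\alpha$ into a multiplicative system $\mathrm{loc}(\alpha)$. For $K$ Henselian, Cornut proposes two descriptions of the Bruhat--Tits building inside this set: the subset $\mathbf B^?(\omega_G^\circ,K)$ where $\mathrm{loc}(\alpha)$ is exact, and the subset where $\alpha$ is exact.

\begin{cor}
Both subsets are equal to the whole of $\mathbf B'(\omega_G^\circ,K)$.
\end{cor}

\begin{proof}
The system $\mathrm{loc}(\alpha)$ is exact by Theorem~\ref{exact}. Choose a valued extension $L$ of $K$ with $|L^\times|=\mathbb R_{>0}$. The unit balls of $\alpha_L$ form a tensor functor to $\LF(\cO_L)$ which preserves ranks, so it is exact. Let $0\to M'\to M\to M''\to0$ be exact. Then $\alpha_L(M')$ is the restriction of $\alpha_L(M)$, and hence $\alpha(M')$ is the restriction of $\alpha(M)$. Applied to the dual sequence, this shows that $\alpha(M'')$ and the quotient norm have the same dual. Both are splittable \cite[\S2.1]{Z3}, so they are equal.
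\end{proof}

In the Henselian discretely valued setting of \cite{Z3}, Ziegler identifies the exact norms with the extended building. There, the building is therefore all of $\mathbf B'(\omega_G^\circ,K)$.

\subsection{}
We end with three examples.

(1) Over an algebraically closed field $k$, a smooth affine group with unipotent radical $U\neq1$ already has a non-exact multiplicative system with $\Gamma=\Z$. Choose $g\in U(k((t)))$ outside $U(k[[t]])$, and apply \ref{lattices} to $L(M)=g\cdot M[[t]]$. The resulting system is trivial on all simple representations, but not on a faithful one.

(2) Theorem~\ref{crit} fails without smoothness. In characteristic $p$, let $G\subset GL_2$ be the inverse image of the diagonal torus $H$ under Frobenius, so that $GL_2/G\simeq GL_2/H$. Take $\Gamma=\Z$ with $\Gamma_+=p\mathbb N$, and let $\F$ be split by
\[
\lambda(t)=\begin{pmatrix}t&1-t\\0&1\end{pmatrix}.
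\]
The image of $\lambda(t)$ in $GL_2/G$ is a polynomial function of $t^p$, so all invariant tensors lie in $\F^0$. As the weights $0$ and $1$ are incomparable, $\lambda$ is the only splitting of $\F$, even after base change. It does not factor through $G$.

(3) Axiom (F2) cannot be weakened to a condition on $\one$ alone. For $S=T=\mathbb P^1_k$ and $G$ trivial, the Harder--Narasimhan filtration is functorial, satisfies (F1) and is trivial on $\one$, but it is not exact.

\end{document}
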